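\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Read}{\mathbf{Read}}
\newcommand{\Lab}{\mathbf{Label}}
\newcommand{\Count}{\mathbf{Count}}
\newcommand{\Attempt}{\mathbf{Attempt}}
\newenvironment{algo}[1]
 {\par\medskip\hrule\smallskip\noindent\textbf{Algorithm} #1\par\smallskip\hrule\smallskip\noindent\ignorespaces}
 {\par\hrule\medskip}

\title{Instance-Optimality for Every Symmetric Problem\\ in the Noisy Value and Comparison Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
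\maketitle

\begin{abstract}
Motivated by peer review and crowdsourcing, Cohen-Addad, Mallmann-Trenn and Mathieu [SODA'20] asked how much an algorithm with noisy access to $n$ elements gains from knowing the multiset of their values, and how many rounds it needs. They studied \textsc{max}, \textsc{threshold} and \textsc{top}-$k$, each with its own algorithm and lower bound.

We treat all \emph{symmetric} problems at once, that is, all decision and search problems that are unaffected by renaming the elements. Each has a single algorithm that, on every input with $\ell$ distinct values, makes $O(\OPT+n\log(\ell+1))$ noisy value queries. Here $\OPT$ is the cost of the best always-correct algorithm tailored to the multiset. (If several outputs are valid, the tailored algorithm must have a slightly smaller error probability.) The additive term is necessary. When the number of values is bounded, as it is for grades, knowing the instance therefore saves only a constant factor and $O(n)$ queries, whatever the problem.

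At the same price, every symmetric problem can be solved with its optimal worst-case number of queries in $O(\log^* n)$ rounds, and noisy comparisons are as useful as noisy values. On Boolean inputs, adaptive adversarial noise is no harder than independent noise. For functions of the multiset we also give the instance complexity in closed form.
\end{abstract}

\tableofcontents

\section{Introduction}

In the models of Feige, Raghavan, Peleg and Upfal~\cite{FRPU94}, each query to the input may be answered wrongly with probability $1/3$. Any problem on $n$ elements can be solved with $O(n\log n)$ such queries, and some, like finding the maximum, need only $O(n)$. Optimal algorithms inside this range have mostly been designed one problem at a time.

Applications such as peer review add two concerns. Every round of interaction with the reviewers is slow, so the number of rounds matters~\cite{GS10,BMW16}. Also, the worst case may be far from the instance at hand. Cohen-Addad, Mallmann-Trenn and Mathieu~\cite{CMM20} therefore compared an algorithm with a competitor that is tailored to the multiset of input values, but must remain correct on all inputs. An algorithm that keeps up with every such competitor is \emph{instance-optimal}. They gave algorithms of this kind for \textsc{max} and, in certain ranges, for \textsc{threshold} and \textsc{top}-$k$. In those cases they also found that value queries and comparisons are equally powerful, and that few rounds suffice.

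It is natural to ask whether these are properties of three problems or of the model. A committee might want the median grade, an approximate ranking, or a shortlist with quotas and a tolerance for mistakes. For many such tasks we do not know the complexity.

\paragraph{Our results.} We show that they are properties of the model, up to an additive term that depends on the number $\ell$ of distinct values in the input. Let $\OPT_\delta$ be the cost of the best competitor with error probability $\delta$.

\begin{itemize}
\item \textbf{Instance-Optimal Bounds:} Every symmetric problem has an algorithm with error $1.01\delta$ that makes $O(\OPT_\delta+n\log(\ell/\delta))$ queries on every input (Theorem~\ref{thm:main}). For problems with a unique answer and constant $\delta$, the factor $1.01$ disappears. An additive $\Omega(n\log\ell)$ is necessary (Theorem~\ref{thm:tight}).

\item \textbf{Round Complexity:} If a symmetric problem can be solved with $q$ fully adaptive queries on inputs with at most $\ell$ values, then it can be solved with $O(q+n\log(\ell/\delta))$ queries in $O(\log^*n)$ rounds (Corollary~\ref{cor:rounds}). That many rounds are needed already for \textsc{or}~\cite{GS10}.

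\item \textbf{A Formula for Functions of the Multiset:} Up to the additive term, the instance complexity of any function of the multiset is $\Theta(n\log(2+1/\rho))$. Here $\rho$ is the distance to the nearest multiset with a different answer, measured on the square roots of the multiplicities (Theorem~\ref{thm:formula}).

\item \textbf{Equivalence of the Models:} For problems that depend only on the order of the values, the same query bound is achieved by comparisons, even against a competitor that reads values. For Boolean inputs it is achieved against adversarial noise, even if the competitor faces only independent noise (Theorem~\ref{thm:models}).
\end{itemize}

For example, suppose papers are graded on a fixed scale and the committee's task is any rule that treats papers equally. Knowing in advance how many papers deserve each grade then saves at most a constant factor and $O(1)$ reviews per paper. Moreover, $O(\log^* n)$ review rounds suffice to match the worst-case cost of any sequential process, within the same margin.

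Our results concern queries and rounds only. The general algorithm consults optimal algorithms for given multisets, so it need not be computationally efficient, and we do not optimize constants. When $\ell=n^{\Omega(1)}$ the additive term makes the bound trivial. Theorem~\ref{thm:tight} shows that no general theorem can avoid this, so the problem-specific results of~\cite{CMM20} for large $\ell$ are not subsumed.

\paragraph{Technical Contributions.}
We never determine the complexity of the problem. We imitate the competitor instead. The obvious plan is to estimate the multiset and run the competitor for that estimate. But the competitor is sequential, and it is fast only on its own multiset, which the adversary may help it to tell from the true one. So we run it only in simulation. Three ingredients make this work.

First, with $O(t)$ queries per element, majority votes estimate a multiplicity $k$ with a \emph{bias} that the adversary controls and that can be $2^{-O(t)}k$. By auditing a few random elements more thoroughly, we reduce the error to $2^{-\Omega(t)}\sqrt{k}$.

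Second, no algorithm can see much finer than that. We give an adversary against which the final knowledge of any algorithm is described by a partition of the elements into \emph{cells}. The table that counts the true values in each cell remains uncertain, and shifting it slightly hardly changes its probability.

Third, we transplant a simulated run onto the real input. We divide the real elements into groups whose table differs from a simulated table by a small shift, independent of that table. The competitor's output is then almost as good for the real groups as for the simulated cells.

\subsection{Previous Work}

The closest work is~\cite{CMM20}, whose models and benchmark we use. We also borrow its idea of increasing an unknown budget geometrically. Feige et al.~\cite{FRPU94} determined the worst-case complexity of selection, sorting, searching and symmetric Boolean functions. Kenyon and King~\cite{KK94} gave upper bounds for formulas of small width. Gu, Li and Xu found the leading constant for thresholds~\cite{GLX25} and proved a worst-case lower bound for arbitrary Boolean functions~\cite{GLX26}. Rounds were studied by Newman~\cite{New04}, Goyal and Saks~\cite{GS10}, and Braverman, Mao and Weinberg~\cite{BMW16}, in each case for specific problems.

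Instance-optimality is due to Fagin, Lotem and Naor~\cite{FLN03}, and the comparison up to permutations to Afshani, Barbay and Chan~\cite{ABC17}. Grossman, Komargodski and Naor~\cite{GKN20} studied it for noiseless decision trees; see~\cite{BGN25,BGRT26} for recent results on collision detection. We know of no earlier instance-optimality theorem or round bound that covers all symmetric problems under noise.

Several tools are adapted from earlier work. Repetition counts that grow like a tower appear in~\cite{GS10,CMM20}, and checking rare claims more carefully appears in~\cite{GLX25}. Our audits are a version of the randomized debiasing of McLeish~\cite{McL11} and Rhee and Glynn~\cite{RG15}, applied here against an adaptive adversary. Simplifying an algorithm's knowledge by giving it free information goes back to~\cite{FRPU94} and is developed in~\cite{CMM20,GLX25}.

\subsection{Preliminaries}

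\subsection*{Notation and Definition of the Models}
Logarithms are binary, and $\log^{(r)}$ is the $r$-fold logarithm. Values come from a countable set $\Sigma$. The \emph{histogram} $s$ of an input $x\in\Sigma^n$ is given by $s_a=|\{i:x_i=a\}|$, and $\ell$ is the size of its support.

A \emph{problem} assigns to each input $x$ a nonempty set $\mathcal P(x)$ of valid outputs, taken from a countable set. A permutation $\sigma$ acts on inputs by $(\sigma x)_{\sigma(i)}=x_i$. It also acts on outputs, for instance by renaming the elements they mention. The problem is \emph{symmetric} if $\mathcal P(\sigma x)=\sigma\mathcal P(x)$ for all $\sigma$ and $x$. It is \emph{order-invariant} if $\Sigma=\mathbb Q$ and applying an increasing bijection of $\mathbb Q$ to the values leaves $\mathcal P(x)$ unchanged.

\begin{definition}
A \emph{value query} asks for $x_i$, and a \emph{comparison} asks whether $x_i\ge x_j$. Queries are submitted in batches, called rounds, and answered in the order listed. The adversary who answers knows $x$ and the whole past, including the algorithm's past coins. Conditioned on that past, each answer is correct with probability at least $2/3$.
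\end{definition}

\subsection*{Instance-Optimality}
\begin{definition}
An algorithm is \emph{$\delta$-correct} if its output is invalid with probability at most $\delta$, for every input and every adversary. Its \emph{cost on $s$} is the supremum of its expected number of queries over all adversaries and all inputs with histogram $s$. We write $\OPT_\delta(s)$ for the infimum cost on $s$ of a $\delta$-correct algorithm in the value model.
\end{definition}
As in~\cite{CMM20}, a $1/3$-correct algorithm is \emph{instance-optimal} on a class of inputs if its cost is $O(\OPT_{1/3}(s))$ throughout the class.

\subsection*{Scales and Reads}
A \emph{scale} is an integer $t$ with $C_0\le t\le(\log n)/1000$, where $C_0$ is a large absolute constant. Thus $n$ is large whenever a scale exists, and $2^t\le n^{0.001}$. Put $\kappa=2^{-32t}$. Two histograms $s,u$ are \emph{close} if $|\sqrt{s_a}-\sqrt{u_a}|\le\kappa$ for all $a$. Close histograms have the same support, and
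\begin{equation}\label{eq:close}
u_a/2\le s_a\le 2u_a,\qquad |s_a-u_a|\le 2^{-31t}\sqrt{u_a}.
\end{equation}

The operation $\Read(i,d)$, a read of \emph{depth} $d$, queries $i$ a total of $O(d)$ times in one round and returns the most frequent answer. It is wrong with conditional probability at most $2^{-200d}$. Let $\Lambda=\lceil\log n\rceil$. In the analysis at a scale $t$ we treat reads of depth $\Lambda$ as exact. There are fewer than $n^2$ of them, so this changes probabilities by at most $n^{-100}$, which our $O(2^{-t})$ terms absorb.

Our algorithms try $t=t_0,2t_0,4t_0,\dots$ for some $t_0\ge C_0$, spending $O(nt)$ queries on each. Once $t>(\log n)/1000$, they read every element at depth $t+\Lambda$ and output an answer valid for what they have read. This last step costs $O(nt)$ and errs with probability at most $2^{-t}$. We call the scheme \emph{doubling}. If every scale $t\ge t^*\ge t_0$ produces an output with probability at least $2/3$, then doubling uses $O(nt^*)$ queries and $O(1+\log(t^*/t_0))$ scales in expectation.

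\subsection*{Organization of the Paper}
Section~\ref{sec:count} treats functions of the histogram and develops the first two ingredients. Section~\ref{sec:inst} proves the main theorem and its tightness. Section~\ref{sec:models} compares the models.

\section{Tight Query Complexity for Functions of the Multiset}\label{sec:count}

For a function $f$ of the histogram, let
\[
\rho(s)=\min_{u:\,f(u)\ne f(s)}\ \max_a\bigl|\sqrt{s_a}-\sqrt{u_a}\bigr|,
\]
with $\rho=\infty$ if $f$ is constant.

\begin{theorem}\label{thm:formula}{\bf (Instance Complexity of Functions of the Multiset)}
For the problem of computing $f(s)$ and every histogram $s$,
\[
\OPT_{1/3}(s)+n\log(\ell+1)=\Theta\bigl(n\log(2+1/\rho(s))+n\log(\ell+1)\bigr).
\]
A single $1/3$-correct algorithm attains the upper bound on all inputs.
\end{theorem}

For example, consider deciding which of two grades is more frequent, when both occur $\Theta(k)$ times and the margin is $g\ge1$. Then $\rho=\Theta(g/\sqrt k)$. For bounded $\ell$ the cost is $\Theta(n\log(2+k/g^2))$, up to an additive $O(n)$.

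\subsection{Upper Bound (value model) - Proof of Theorem~\ref{thm:formula}}

Fix a scale $t$. The following subroutine labels the elements. It then re-examines a random few of them and gives the corrections a large weight. The function $D_i$ says how carefully each claim about element $i$ must be checked. We write $e_a$ for the unit vector indexed by $a$.

\begin{algo}{$\Lab$ \quad (see Lemma~\ref{lem:label})\\
\textbf{input:} depth functions $D_i:\Sigma\to\{t,\dots,\Lambda\}$\\
\textbf{output:} for each element, a label $\hat x_i$ and an estimate $Z_i$ of $e_{x_i}$}
For each $i$ in parallel, set $d\gets t$ and repeat the following \emph{epoch} of depth $d$.
\begin{enumerate}
\item If $d\ge\Lambda$, record $(\Read(i,\Lambda),\Lambda)$ and stop.
\item Set $b\gets\Read(i,d)$ and $d'\gets\max\{d,D_i(b)\}$.
\item If $d'>2^d$, or else if $\Read(i,d')\ne b$, set $d\gets2^d$ and start the next epoch.
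\item Record $(b,d')$. If $d'=\Lambda$, stop. Otherwise toss a coin with heads probability $4^{-d'}$. On tails stop, and on heads set $d\gets2^{d'}$.
\end{enumerate}
Let $(b_0,d_0),(b_1,d_1),\dots$ be the records of $i$, and let $W_k=\prod_{j<k}4^{d_j}$. Output $\hat x_i=b_0$ and $Z_i=e_{b_0}+\sum_{k\ge1}W_k(e_{b_k}-e_{b_{k-1}})$.\smallskip
\end{algo}

The coordinates of $Z_i$ sum to $1$. A wrong record $(b,d')$ is impossible when $D_i(b)=\Lambda$.

\begin{lemma}\label{lem:label}
$\Lab$ makes $O(\sum_iD_i(x_i))$ queries in expectation. It uses $O(\log^*n)$ rounds, and $O(r)$ rounds if $t\ge\log^{(r)}n$. Moreover:
\begin{enumerate}
\item[(a)] In a set $I$ fixed before the run, the number of wrong labels has expectation at most $2^{-190t}|I|$. It exceeds $2^{-190t}|I|+n^{0.6}$ with probability at most $n^{-0.2}$.
\item[(b)] Suppose $D_i(a)\ge\min\{\Lambda,\log(n/s_a)\}$ for all $i$ and $a$. Fix a value $b$ and $L\ge t$. Let $I$ be drawn before the run, containing each element independently with probability $p$. The $D_i$ may depend on $I$; suppose $D_i(b)\ge\min\{\Lambda,L\}$ for $i\in I$. Let $m$ be the true histogram of $Q=\{i\in I:\hat x_i=b\}$, and let $\hat m=\sum_{i\in Q}Z_i$. Then for every $a\ne b$,
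\[
\E[m_a]+\E[(\hat m_a-m_a)^2]\le2^{-190L}\,p\,s_as_b/n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An epoch takes at most two rounds, and the depth is exponentiated between epochs. This gives the round bounds. In particular each depth occurs at most once for each element.

\emph{Query complexity.} Let $D=D_i(x_i)$. Second reads that follow a wrong first read cost $\sum_d2^{-200d}O(2^d)=O(1)$ in expectation. Apart from these, an epoch of depth $d$ costs $O(d+D)$. Epochs entered after heads, or through step 3 after a wrong read, cost $\sum_d(4^{-d}+2\cdot2^{-200d})\,O(2^d+D)=O(D)$ in expectation. All other epochs have depth $d\le D$. Their first reads cost $O(D)$ in total, and at most two of them satisfy $D\le2^d$, as a second read after a correct first read requires.

\emph{Part (a).} A wrong label needs a wrong read. The conditional error probabilities of all reads of $I$ sum to at most $|I|\sum_{d\ge t}2\cdot2^{-200d}\le2^{-190t}|I|$. The number of wrong reads minus this sum of probabilities is a martingale of variance at most $n$. Apply Chebyshev's inequality.

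\emph{Part (b).} Condition on the past at the start of an epoch of depth $d$ for element $i$. The expected number of wrong first reads from then on is at most $1$. Each becomes a record $(b_k,d_k)$ with probability at most $2^{-200d_k}$. Summing over the remaining records, for every $v\ne x_i$,
\begin{equation}\label{eq:records}
\E\sum_k2^{6d_k}\one[b_k\ne x_i]\le1,\qquad
\E\sum_k2^{6d_k}\one[b_k=v]\le2^{-194\max\{d,D_i(v)\}} .
\end{equation}
The second sum is zero if $\max\{d,D_i(v)\}\ge\Lambda$.

Let $C_k\in\{0,1\}$ indicate heads after record $k$. Summation by parts gives
\[
Z_i-e_{x_i}=\sum_{k:\,d_k<\Lambda}W_k\,(4^{d_k}C_k-1)\,(e_{x_i}-e_{b_k}).
\]
Whether $i\in Q$ is known before $i$'s first coin is tossed. So the terms with $i\in Q$, ordered by the time of their coins, are martingale differences, whatever the adversary does. The depths of these records at least double each time, so $W_k\le4^{d_k}$ and $W_k^24^{d_k}\le2^{6d_k}$. The quantity to be bounded is therefore at most $\E\sum_{i\in I}Y_i$, where
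\[
Y_i=\one[b_0=b]\Bigl(\one[x_i=a]+\sum_k2^{6d_k}\one\bigl[b_k\ne x_i,\ a\in\{x_i,b_k\}\bigr]\Bigr).
\]
Put $\beta_v=2^{-193L}s_v/n$. If $x_i=a$, then \eqref{eq:records} gives $\E Y_i\le3\,\E[2^{6d_0}\one[b_0=b]]\le3\beta_b$. If $x_i\ne a$, only records $b_k=a$ with $k\ge1$ count, and their epochs have depth at least $L$. Hence $\E Y_i\le\PP(b_0=b)\beta_a$, and $\PP(b_0=b)\le s_b/n$ unless $x_i=b$. The total is at most $p(3s_a\beta_b+2s_b\beta_a)\le2^{-190L}ps_as_b/n$.
\end{proof}

We say that a histogram $u$ \emph{fits} a real vector $z$ if $|z_a-u_a|\le\kappa\sqrt{u_a}$ for all $a$. Histograms that fit the same $z$ are close, and their support is that of $z$.

\begin{algo}{$\Count(t)$ \quad (see Lemma~\ref{lem:count})\\
\textbf{output:} an estimate $z$ of the histogram}
Give up rather than exceed $Cnt$ queries, for a large constant $C$.
\begin{enumerate}
\item Sample each element with probability $n^{-0.1}$ and read it at depth $\Lambda$. Let $w_a$ be the number of sampled elements of value $a$, divided by $n^{0.9}$.
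\item Run $\Lab$ with $D_i(a)=\Lambda$ if $w_a<n^{-1/2}$, and $D_i(a)=\max\{t,\lceil\log(2/w_a)\rceil\}$ otherwise.
\item Give up if there are more than $2^t$ distinct labels. Otherwise output $z=\sum_iZ_i$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:count}
With probability $1-O(2^{-t})$, either $\Count(t)$ gives up or $s$ fits $z$. If $\ell\le2^t$, it gives up with probability at most $1/10$.
\end{lemma}

\begin{proof}
By Chernoff bounds, with probability $1-n^{-10}$ we have $s_a/(2n)\le w_a\le2s_a/n$ whenever $s_a\ge\sqrt n/4$, and $w_a<n^{-1/2}$ for all other $a$. Assume this. Then
\[
\min\{\Lambda,\log(n/s_a)\}\le D_i(a)\le O(t+\log(n/s_a)),
\]
and all records lie in the support of $s$. Since $\sum_as_a\log(n/s_a)\le n\log\ell$, the expected cost is $O(nt)$ when $\ell\le2^t$. Markov's inequality gives the second claim.

For the first claim we may ignore the budget. If $\ell>2^{t+1}$, fix one element of each value. By Lemma~\ref{lem:label}(a) and Markov's inequality, with probability $1-2^{-t}$ at least half of them are labelled correctly, and the algorithm gives up.

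If $\ell\le2^{t+1}$, apply Lemma~\ref{lem:label}(b) with $p=1$ and $L=t$ to each label $b$, writing $m^b,\hat m^b$ for the two vectors. With probability $1-O(2^{-t})$, all $a\ne b$ satisfy $(\hat m^b_a-m^b_a)^2\le2^{-185t}\min\{s_a,s_b\}$. The coordinates of $\hat m^b-m^b$ sum to zero, so
\[
|z_a-s_a|\le\sum_{b\ne a}|\hat m^b_a-m^b_a|+\sum_{b\ne a}|\hat m^a_b-m^a_b|\le2^{t+2}2^{-92t}\sqrt{s_a}\le\kappa\sqrt{s_a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Use doubling from a large constant $t_0$. At each scale run $\Count(t)$. If some histogram fits $z$ and all that do have the same value of $f$, output that value. The total error is $O(2^{-t_0})\le1/3$. Once $2^t\ge\ell$ and $\kappa<\rho(s)$, each scale produces an output with probability at least $2/3$.
\end{proof}

\subsection{Lower Bound (value model) - Proof of Theorem~\ref{thm:formula}}\label{sec:mask}

Fix a scale $t$, a histogram $u$ with at most $2^t$ values, and an algorithm $A$. Let $\pi=u/n$. In this subsection $a$ and $b$ range over the support of $u$.

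\paragraph{The adversary.} Let $\varepsilon_j=4^{-j}$, and define $\gamma_j$ by $1-\varepsilon_j=(1-\varepsilon_{j+1})(1-\gamma_j)$. Consider the stochastic matrices
\[
K_j(a,b)=(1-\varepsilon_j)\one[a=b]+\varepsilon_j\pi_b,\qquad
J_j(a,b)=(1-\gamma_j)\one[a=b]+\gamma_j\pi_b .
\]
They satisfy $K_j=K_{j+1}J_j$. The adversary treats the elements independently. For an element of value $a$, the first answer is drawn from $K_1(a,\cdot)$. If the $j$th answer was $b$, the next is $b'$ with probability $K_{j+1}(a,b')J_j(b',b)/K_j(a,b)$.

This is a legal adversary. The first answer is correct with probability at least $3/4$. After a correct answer, the next is correct with probability at least $(1-\varepsilon_{j+1})(1-\gamma_j)\ge3/4$. After a wrong one, it is correct with probability at least $(1-\varepsilon_{j+1})\gamma_j/\varepsilon_j=3/4$. By telescoping, a sequence of $q$ answers ending in $y$ has probability $K_q(a,y)$ times a factor that does not depend on $a$.

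\paragraph{Cells and tables.} Run $A$ against this adversary, stopping it without output if it asks for more than $nt$ queries. Then give it free queries until each element $i$ has been queried exactly $L_i$ times, where the \emph{level} $L_i$ is the least possible number in $\{t,2t,4t,\dots\}$. Thus $\sum_iL_i\le3nt$. The \emph{transcript} $\tau$ lists the queries, the answers and the output. Let $y_i$ be the last answer about $i$. For some function $h$,
\begin{equation}\label{eq:factor}
\PP(\tau\mid x)=h(\tau)\prod_iK_{L_i}(x_i,y_i).
\end{equation}

A \emph{cell} $c$ is a nonempty set of the form $\{i:L_i=L_c,\ y_i=b_c\}$, and $n_c$ is its size. There are at most $2^t$ cells per level, and at most $n^{0.01}$ in all. The \emph{table} $N$ of an input counts the elements $N_{c,a}$ of value $a$ in each cell $c$. For $s$ close to $u$, let $\PP_s$ be the joint law of $(\tau,N)$ when the input is uniformly random with histogram $s$. The adversary always uses $\pi=u/n$. By \eqref{eq:factor}, given $\tau$ and $N$, the input is uniform among those with table $N$. Define
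\[
\mu_{c,a}=n_c\bigl((1-4^{-L_c})\one[a=b_c]+4^{-L_c}\pi_a\bigr).
\]
At least $5n/8$ elements have level at most $4t$. Let $c^*$ be a largest cell of such a level. Then $n_{c^*}\ge2^{-t}n/5$, so
\begin{equation}\label{eq:cstar}
L_{c^*}\le4t,\qquad\mu_{c^*,a}\ge2^{-10t}u_a\quad\text{for all }a.
\end{equation}
Put $\lambda_L=\min\{4^L,n^{0.1}\}$. A table with row sums $n_c$ and column sums $u_a$ is \emph{typical for $\tau$} if $|N_{c,a}-\mu_{c,a}|\le\lambda_{L_c}\max\{1,\sqrt{\mu_{c,a}}\}$ for all $c,a$. In that case
\begin{equation}\label{eq:typ}
|N_{c,a}-\mu_{c,a}|\le n^{0.6},\qquad\text{and}\qquad N_{c,a}\ge\mu_{c,a}/2\ \text{ if }\ \mu_{c,a}\ge2^{5L_c}.
\end{equation}

\begin{lemma}\label{lem:typical}
Under $\PP_u$, the table is typical with probability at least $1-2^{-t}$.
\end{lemma}

\begin{proof}
Let $\tilde\PP$ be the law under which the values are drawn independently from $\pi$, and let $U$ be the event that the histogram is $u$. Then $\PP_u=\tilde\PP(\cdot\mid U)$. Under $\tilde\PP$ and given $\tau$, equation \eqref{eq:factor} shows that the values are independent: $x_i$ is a \emph{fresh} sample from $\pi$ with probability $4^{-L_i}$, and is $y_i$ otherwise. So $N_{c,a}$ is binomial with mean $\mu_{c,a}$.

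Split every cell as evenly as possible in two, and collect the parts into halves $H_1,H_2$. If $N$ is atypical, then in one half some entry deviates from its mean by more than $\frac12\lambda_{L_c}\max\{1,\sqrt{\mu_{c,a}}\}$. By Lemma~\ref{lem:bernstein}, for a given half this has conditional probability at most
\[
\sum_{c,a}2e^{-\lambda_{L_c}/6}\le5\cdot4^te^{-4^t/6}.
\]

For $U$ to hold as well, the other half must have one specific histogram. That half has at least $n/4$ elements of level at most $4t$. Except with probability $\exp(-n^{0.9})$, at least $m=\lceil2^{-8t}n/8\rceil$ of them are fresh. Condition on everything but the values of $m$ fresh elements. By Lemma~\ref{lem:mult}, any specific histogram has probability at most
\[
\exp(-n^{0.9})+2\bigl(e\sqrt{n/m}\bigr)^{2^t}\,\tilde\PP(U)\le e^{O(t2^t)}\,\tilde\PP(U).
\]
Multiply the two bounds, average over $\tau$, and divide by $\tilde\PP(U)$. The result is at most $e^{O(t2^t)-4^t/6}\le2^{-t}$.
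\end{proof}

Let $s$ be close to $u$. A \emph{small shift} is an integer table $E$ with row sums $0$, column sums $s_a-u_a$, and $|E_{c,a}|\le2^{-6L_c}\sqrt{\mu_{c,a}}$. By \eqref{eq:cstar}, row $c^*$ meets this last condition whenever $|E_{c^*,a}|\le2^{-30t}\sqrt{u_a}$.

\begin{lemma}\label{lem:shift}
If $N$ is typical for $\tau$ and $E$ is a small shift, then
\[
\PP_s(\tau,N+E)\ge(1-2^{-t})\,\PP_u(\tau,N).
\]
\end{lemma}

\begin{proof}
If $E_{c,a}\ne0$, then $\mu_{c,a}\ge2^{12L_c}$, and so
\[
|N_{c,a}-\mu_{c,a}|+|E_{c,a}|\le2\cdot4^{L_c}\sqrt{\mu_{c,a}}\le\mu_{c,a}/2.
\]
In particular $N+E\ge0$. By \eqref{eq:factor}, every table $N'$ with row sums $n_c$ and column sums $s_a$ satisfies
\[
\PP_s(\tau,N')=h(\tau)\,\frac{\prod_as_a!}{n!}\prod_cn_c!\prod_a\frac{K_{L_c}(a,b_c)^{N'_{c,a}}}{N'_{c,a}!},
\]
and likewise for $u$. Substitute $K_{L_c}(a,b_c)=\mu_{c,a}\pi_{b_c}/(n_c\pi_a)$. The row sums of $E$ vanish, as does $\sum_a(s_a-u_a)$, so the ratio of the two probabilities is
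\[
\prod_{c,a}\frac{N_{c,a}!\;\mu_{c,a}^{E_{c,a}}}{(N_{c,a}+E_{c,a})!}\ \cdot\ \prod_a\frac{s_a!}{u_a!\;u_a^{s_a-u_a}} .
\]
The $(c,a)$ factor is a product of $|E_{c,a}|$ terms $(\mu_{c,a}/k)^{\pm1}$, each with $|k-\mu_{c,a}|\le2\cdot4^{L_c}\sqrt{\mu_{c,a}}$. Its natural logarithm is therefore at most $4\cdot2^{-4L_c}$ in absolute value. These bounds sum to at most $8\cdot2^{-2t}$. Similarly, by \eqref{eq:close}, the second product contributes at most $\sum_a2(s_a-u_a)^2/u_a\le2^{-60t}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Call the given histogram $u$, and let $t=\lfloor\log(1/\rho(u))/1000\rfloor$. If $f$ is constant or $t<\max\{C_0,\log\ell\}$, there is nothing to prove. Otherwise $t$ is a scale, since $\rho(u)\ge1/(2\sqrt n)$, and some $s$ close to $u$ has $f(s)\ne f(u)$.

Suppose $A$ is $1/3$-correct with cost less than $nt/10$ on $u$. Let $F$ be the event that it outputs $f(u)$ within $nt$ queries, so $\PP_u(F)\ge2/3-1/10$. The table with $s-u$ in row $c^*$ and zeros elsewhere is a small shift. Lemmas~\ref{lem:typical} and~\ref{lem:shift} give $\PP_s(F)\ge(1-2^{-t})(\PP_u(F)-2^{-t})>1/3$, a contradiction.
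\end{proof}

\section{Instance-Optimality for Every Symmetric Problem}\label{sec:inst}

We now allow outputs that refer to individual elements, and problems with many valid outputs.

\begin{theorem}\label{thm:main}{\bf (Oblivious Algorithm for Every Symmetric Problem)}
Fix $\theta\in(0,1]$. For every symmetric problem and every $\delta\in(0,1/3]$ there is a $(1+\theta)\delta$-correct algorithm in the noisy value model with the following property. On every input, with $q=\OPT_\delta(s)+n\log(\ell/\delta)$, it has
\begin{enumerate}
\item expected query complexity $O(q)$, and
\item expected round complexity $O(\log^*n\cdot\log(1+q/n))$.
\end{enumerate}
The hidden constants depend only on $\theta$.
\end{theorem}

When the answer is unique, repetition gives $\OPT_{1/4}=O(\OPT_{1/3})$. Taking $\delta=1/4$ and $\theta=1/3$ yields instance-optimality in exactly the sense of~\cite{CMM20}.

\begin{corollary}
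Every symmetric problem with unique answers has an algorithm that is instance-optimal on the inputs with $\OPT_{1/3}(s)=\Omega(n\log(\ell+1))$.
\end{corollary}

\begin{corollary}\label{cor:rounds}{\bf (Rounds versus Queries)}
Suppose a symmetric problem has a $\delta$-correct algorithm of cost at most $q$ on all inputs with at most $\ell$ values. For every $r\ge1$ it has a $(1+\theta)\delta$-correct algorithm that, on these inputs and in expectation, uses $O(r)$ rounds and $O(q+n\log(\ell/\delta)+n\log^{(r)}n)$ queries. In particular, $O(\log^*n)$ rounds and $O(q+n\log(\ell/\delta))$ queries suffice.
\end{corollary}

The additive term cannot be reduced, even for a simple decision problem.

\begin{theorem}\label{thm:tight}{\bf (Lower Bound for Oblivious Algorithms)}
Consider deciding whether some value occurs exactly once. For all sufficiently large $\ell$ and all $n\ge4\ell$, there is a family of histograms, each with $\ell$ values and $\OPT_{1/3}=O(n)$, such that every $1/3$-correct algorithm has cost $\Omega(n\log\ell)$ on one of them.
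\end{theorem}

\subsection{Upper Bound (value model) - Proof of Theorem~\ref{thm:main}}

We use the notation of Section~\ref{sec:mask}. Given a simulated transcript $\tau$, we want a group of real elements for each cell, with a prescribed table. We first fill most of each group knowing only $\tau$. We also set aside a small \emph{stock} of elements whose values are known exactly. The stock will complete the groups without further queries.

\begin{lemma}\label{lem:realize}
Let $s$ be close to $u$, and suppose that some table is typical for $\tau$. There is a procedure, depending only on $t$, $u$ and $\tau$, that calls $\Lab$ once and makes $O(nt)$ queries in expectation. With probability $1-O(2^{-t})$ it returns disjoint sets $G_c$ for $c\ne c^*$, a stock disjoint from them, and integer vectors $\hat M_c$ with sum $|G_c|$, such that the following holds. Let $M_c$ be the true histogram of $G_c$, and let $E_c=M_c-\hat M_c$. Then:
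\begin{enumerate}
\item[(i)] $|E_{c,a}|\le2^{-40L_c}\sqrt{\mu_{c,a}}$ and $\sum_{c\ne c^*}|E_{c,a}|\le2^{-38t}\sqrt{u_a}$.
\item[(ii)] Every typical $N$ satisfies $N_{c,a}\ge\hat M_{c,a}$, and the stock contains at least $\sum_{c\ne c^*}(N_{c,a}-\hat M_{c,a})$ elements of each value $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: forming pools.} Call a value $a$ \emph{heavy} if $u_a>n^{0.96}$, and \emph{light} otherwise. Call a pair $(c,a)$ \emph{large} if $c\ne c^*$, $a$ is heavy and $\mu_{c,a}\ge n^{0.9}$. Put $\zeta=2^{-12t}$.

For each element $i$ and each heavy $a$, independently draw a destination, to be used if $i$ is labelled $a$. It is
\begin{itemize}
\item the cell $c$ with probability $p_{c,a}=(1+\zeta)\mu_{c,a}/u_a$, for each large pair $(c,a)$;
\item the stock with probability $n^{0.94}/u_a$;
\item nothing otherwise.
\end{itemize}
These probabilities sum to at most $1$, because \eqref{eq:cstar} and \eqref{eq:typ} give $\sum_{c\ne c^*}\mu_{c,a}\le(1-2^{-10t})u_a+n^{0.61}$. For light values, including those outside the support, the destination is always the stock.

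Set $D_i(a)=\Lambda$ if the destination is the stock. Otherwise set
\[
D_i(a)=\min\bigl\{\Lambda,\max\{L,\lceil\log(2n/u_a)\rceil\}\bigr\},
\]
where $L$ is the level of the destination, or $t$ if there is none. Run $\Lab$, and send each element to the destination drawn for its label. Let the \emph{pool} $Q_{c,b}$ consist of the elements with label $b$ sent to $c$. Labels in the stock are exact.

Since $s_ap_{c,a}\le4\mu_{c,a}$ and $\sum_a\mu_{c,a}=n_c$, the expected cost is of order at most
\[
\sum_as_a\bigl(t+\log(4n/u_a)\bigr)+\sum_cn_cL_c+2^tn^{0.96}\Lambda=O(nt).
\]

With probability $1-O(2^{-t})$ the following three statements hold.
\begin{enumerate}
\item[(A)] For each pool $Q_{c,b}$, with vectors $m^b,\hat m^b$ as in Lemma~\ref{lem:label}(b), and each $a\ne b$, both $m^b_a$ and $(\hat m^b_a-m^b_a)^2$ are at most $2^{-180L_c}\mu_{c,b}\pi_a$.
\item[(B)] Each pool has $|Q_{c,b}|\ge(1+\zeta/2)\mu_{c,b}$, and the stock has at least $n^{0.93}$ elements of each heavy value.
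\item[(C)] For each light $a$, at most $2^{-185t}s_a$ elements of value $a$ are mislabelled.
\end{enumerate}
For (A), Lemma~\ref{lem:label}(b) bounds the expectations by $8\cdot2^{-190L_c}\mu_{c,b}\pi_a$. Apply Markov's inequality, and note that there are at most $2^{3t}$ triples $(c,b,a)$ per level.

For (B), the number of elements of heavy value $b$ that draw a given destination for $b$ is within $n^{0.6}$ of its mean, except with probability $n^{-0.2}$. Lemma~\ref{lem:label}(a) bounds how many of them are mislabelled. Both losses fit in the slack, since $s_b/u_b\ge1-n^{-0.4}$ and $\zeta\mu_{c,b}\ge n^{0.88}$. There are at most $n^{0.02}$ such events.

Statement (C) follows from Lemma~\ref{lem:label}(a) and Markov's inequality.

\medskip\noindent
\emph{Step 2: mixing the pools.} Fix $c\ne c^*$, and write $L=L_c$ and $B=\{b:(c,b)\text{ is large}\}$. For $b\in B$ let $v^b=\hat m^b/|Q_{c,b}|$, the estimated composition of the pool. By (A) and (B),
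\[
|v^b_b-1|\le2^{-88L},\qquad|v^b_a|\le2\cdot2^{-90L}\pi_a\quad(a\in B,\ a\ne b).
\]
For the second bound we used $\mu_{c,b}\pi_a\ge1$. We will also repeatedly use $n_c\pi_a\le4^L\mu_{c,a}$.

We seek amounts $0\le\xi_b\le(1+\zeta/2)\mu_{c,b}$, for $b\in B$, with
\[
\sum_{b\in B}\xi_bv^b_a=\mu_{c,a}-n^{0.7}\qquad\text{for all }a\in B.
\]
On this box, $\bigl|\sum_{b\ne a}\xi_bv^b_a\bigr|\le2^{-86L}\mu_{c,a}$. So the map
\[
\xi_a\mapsto\Bigl(\mu_{c,a}-n^{0.7}-\sum_{b\ne a}\xi_bv^b_a\Bigr)\Big/v^a_a
\]
sends the box to itself, and a solution exists by Brouwer's theorem.

Let $S_b$ be a uniformly random subset of $Q_{c,b}$ of size $\lfloor\xi_b\rfloor$. Put $G_c=\bigcup_bS_b$ and $R_c=\sum_b\lfloor\xi_b\rfloor v^b$. Obtain $\hat M_c$ by rounding each coordinate $a\ne b_c$ of $R_c$ to the nearest integer, and choosing coordinate $b_c$ so that the sum is $|G_c|$. The procedure gives up if any of these steps cannot be carried out.

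\medskip\noindent
\emph{Step 3: proof of (i).} For $a\ne b$, the number of elements of value $a$ in $S_b$ is hypergeometric with variance at most $m^b_a$. By (A) and Chebyshev's inequality, it is within $2^{-87L}\sqrt{\mu_{c,b}\pi_a}$ of its mean, except with probability $2^{-6L}$. These failure probabilities sum to $O(2^{-t})$ over all $(c,b,a)$.

Using (A) again, the histogram of $S_b$ differs from $\lfloor\xi_b\rfloor v^b$ by at most $2^{-86L}\sqrt{\mu_{c,b}\pi_a}$ in each coordinate $a\ne b$. The differences sum to zero, which bounds coordinate $b$. In every coordinate $a$ the difference is thus at most $2^{-85L}\sqrt{\mu_{c,a}}$. Summing over $b$ gives $|M_{c,a}-R_{c,a}|\le2^{-84L}\sqrt{\mu_{c,a}}$.

Rounding at most doubles the error, because $M_{c,a}$ is an integer. In coordinate $b_c$ the error is at most the sum of the others, and $\mu_{c,b_c}\ge n_c/2$. So $|E_{c,a}|\le2^{-82L}\sqrt{\mu_{c,a}}$ for all $a$, which gives the first bound of (i).

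If $E_{c,a}\ne0$, then $\mu_{c,a}\ge2^{80L}$, so $\mu_{c,a}\le2u_a$ by \eqref{eq:typ} applied to any typical table. Summing over the at most $2^t$ cells of each level gives the second bound.

\medskip\noindent
\emph{Step 4: proof of (ii).} Let $N$ be typical. If $(c,a)$ is large, then $\hat M_{c,a}$ is within $2^{t+2}$ of $\mu_{c,a}-n^{0.7}$. Hence $0\le N_{c,a}-\hat M_{c,a}\le2n^{0.7}$ by \eqref{eq:typ}.

If $(c,a)$ is not large, then $M_{c,a}\le\sum_{b\in B}m^b_a\le2^{-178L}\mu_{c,a}$. Should $\hat M_{c,a}$ be positive, either $M_{c,a}\ge1$ or $E_{c,a}\ne0$. In both cases $\mu_{c,a}\ge2^{80L}$, and then $\hat M_{c,a}\le\mu_{c,a}/2\le N_{c,a}$. So $0\le N_{c,a}-\hat M_{c,a}\le N_{c,a}+|E_{c,a}|$.

It remains to check the stock. For heavy $a$, each cell needs at most $2n^{0.9}$ elements, and (B) suffices. For light $a$, the demand is at most $u_a-N_{c^*,a}+\sum_{c\ne c^*}|E_{c,a}|$. The supply is $s_a-k_a$, where $k_a$ elements of value $a$ are mislabelled. So it is enough that the integer
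\[
|s_a-u_a|+k_a+\sum_{c\ne c^*}|E_{c,a}|
\]
be at most $N_{c^*,a}$. By \eqref{eq:close}, (C) and (i), this integer is at most $2^{-30t}u_a$. If it is nonzero, then $u_a\ge2^{30t}$, and \eqref{eq:cstar} and \eqref{eq:typ} give $N_{c^*,a}\ge2^{-10t}u_a/2$.
\end{proof}

We can now state what the algorithm does at one scale. Only steps 1 and 3 make queries.

\begin{algo}{$\Attempt(t)$ \quad (see Lemma~\ref{lem:attempt})\\
\textbf{output:} a solution, unless the attempt gives up}
\vspace{-\baselineskip}
\begin{enumerate}
\item Run $\Count(t)$ to get $z$. Choose a histogram $u$ with at most $2^t$ values that fits $z$, and a $\delta$-correct algorithm $A$ of cost less than $\theta nt/10$ on $u$. Give up if there is no such pair.
\item Draw $\tau$ from $\PP_u$ by simulating $A$. Give up if $A$ was stopped, or if no table is typical for $\tau$.
\item Run the procedure of Lemma~\ref{lem:realize}. Give up rather than exceed $Cnt/\theta$ queries, for a large constant $C$.
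\item Draw a fresh table $N$ from $\PP_u(\cdot\mid\tau)$. For each $c\ne c^*$ and each $a$, add $N_{c,a}-\hat M_{c,a}$ stock elements of value $a$ to $G_c$. Give up if this is impossible. Let $G_{c^*}$ consist of all elements not in another group. Now $|G_c|=n_c$ for every $c$.
\item Choose a uniformly random permutation $\sigma$ that maps each cell $c$ onto $G_c$. Output $\sigma\omega$, where $\omega$ is the output in $\tau$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:attempt}
$\Attempt(t)$ makes $O(nt/\theta)$ queries in $O(\log^*n)$ rounds, and
\[
\PP(\text{invalid output})\le(1+\theta/4)\,\delta\cdot\PP(\text{output})+O(2^{-t}).
\]
If $\ell\le2^t$ and $\OPT_\delta(s)<\theta nt/10$, it produces an output with probability at least $2/3$.
\end{lemma}

\begin{proof}
Say that the attempt \emph{launches} if step 1 succeeds and $s$ fits $z$. By Lemma~\ref{lem:count}, it passes step 1 without launching with probability $O(2^{-t})$. Condition on any history that ends in a launch. Then $s$ and $u$ are close.

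By Markov's inequality, $A$ is stopped with probability at most $\theta/10$, and the same bound holds for exceeding the budget in step 3. By Lemmas~\ref{lem:typical} and~\ref{lem:realize}, the remaining reasons to give up have probability $O(2^{-t})$. So the attempt gives up with conditional probability at most $\theta/5+O(2^{-t})$.

Suppose (i) and (ii) hold after step 3. Complete $E$ by the row $E_{c^*}=s-u-\sum_{c\ne c^*}E_c$. By (i) and \eqref{eq:close}, $E$ is a small shift. After step 4, the true table of the groups is exactly $N+E$. Since $N$ is drawn after the last query, \emph{$E$ is independent of $N$ given $\tau$}.

Let $\varphi(\tau,N')$ be the probability that $\omega$ is invalid for a uniformly random input with table $N'$. Set $\varphi=0$ if $A$ was stopped. The input $\sigma^{-1}x$ is uniformly random with table $N+E$. By symmetry of the problem, $\sigma\omega$ is therefore invalid for $x$ with probability $\varphi(\tau,N+E)$. By Lemma~\ref{lem:shift}, the conditional probability of an invalid output is at most
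\[
O(2^{-t})+\sum_\tau\max_{E\text{ small}}\ \sum_{N\text{ typical}}\PP_u(\tau,N)\,\varphi(\tau,N+E)
\le O(2^{-t})+\frac{\sum_{\tau,N'}\PP_s(\tau,N')\,\varphi(\tau,N')}{1-2^{-t}} .
\]
The last sum is the probability that $A$ errs before being stopped, on a random input with histogram $s$ and against a legal adversary. It is at most $\delta$, because $A$ is correct on all inputs.

Hence $\PP(\text{invalid output})\le\delta\,\PP(\text{launch})+O(2^{-t})$, while $\PP(\text{output})\ge(1-\theta/5)\,\PP(\text{launch})-O(2^{-t})$. This proves the inequality.

For the last claim, if $s$ fits $z$ then $u=s$ is an admissible choice. So the attempt launches with probability at least $9/10-O(2^{-t})$, and $\frac9{10}\cdot\frac45>\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rounds}]
Run $\Attempt$ with doubling from $t_0=C_1+\lceil\log(1/(\theta\delta))\rceil$, for a large constant $C_1$. Lemma~\ref{lem:attempt} applies to each attempt conditionally on the past, and at most one attempt produces an output. The total error is thus at most $(1+\theta/4)\delta+O(2^{-t_0})\le(1+\theta)\delta$. Every scale
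\[
t\ge t^*:=\max\{t_0,\ \log\ell,\ 11\,\OPT_\delta(s)/(\theta n)\}
\]
produces an output with probability at least $2/3$. This gives both complexity bounds.

For the corollary, start instead at the least integer that is at least $t_0$, $\log\ell$, $11q/(\theta n)$ and $\log^{(r)}n$. The expected number of attempts is then $O(1)$, and each takes $O(r)$ rounds by Lemma~\ref{lem:label}.
\end{proof}

\subsection{Lower Bound (value model) - Proof of Theorem~\ref{thm:tight}}

Let $w$ be the histogram in which each of $1,\dots,\ell-1$ occurs twice and all other elements are $0$. Its answer is ``no''. Let $s^{(a)}$ be obtained by changing one copy of $a\ne0$ to $0$. Its answer is ``yes''. The family is $s^{(1)},\dots,s^{(\ell-1)}$.

\paragraph{Knowing the instance.} Use doubling from a large constant. At each scale apply $\Count(t)$ to the bits $\one[x_i=a]$, and output ``yes'' if $|z_1-1|\le\kappa$. When the histogram of the bits fits $z$, this happens if and only if $a$ occurs exactly once. By Lemma~\ref{lem:count} the algorithm is $1/3$-correct, and its cost on $s^{(a)}$ is $O(n)$.

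\paragraph{Not knowing the instance.} Let the adversary answer $0$ with probability $1/3$ and truthfully otherwise, independently for each query. Let $X$ be uniformly random with histogram $w$, and let $k=2(\ell-1)$. Choose a uniformly random nonzero position $j$, and let $X'$ be $X$ with that position set to $0$. Consider a $1/3$-correct algorithm with cost at most $T$ on every $s^{(a)}$. Let $q_i$ be its number of queries to $i$, and let $d=\lfloor\frac12\log_3k\rfloor$.

Given $X'$, the position $j$ is uniform among at least $n/2$ zeros. So in the run on $X'$, we have $q_j>d$ with probability at most $2T/(nd)$.

In the run on $X$, define for each nonzero position
\[
Y_i=3^{\min\{q_i,d\}}\cdot\one[\text{the first }\min\{q_i,d\}\text{ answers about }i\text{ are }0].
\]
Given $X$, these are martingales with mean $1$ and second moment at most $3^d$. No two of them change at the same step, so they are uncorrelated. Their average $\bar Y$ thus satisfies $\E|\bar Y-1|\le\sqrt{3^d/k}\le k^{-1/4}$.

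On transcripts with $q_j\le d$, the likelihood ratio of $X'$ to $X$ is $Y_j$. Therefore
\[
\frac23\le\PP_{X'}(\text{yes})\le\frac{2T}{nd}+\E_X\bigl[\one[\text{yes}]\,\bar Y\bigr]\le\frac{2T}{nd}+\frac13+k^{-1/4}.
\]
For large $\ell$ this gives $T=\Omega(n\log\ell)$.\qed

\section{The Noise and Query Models are Equivalent for Few Values}\label{sec:models}

A comparison can be simulated by $O(1)$ value queries~\cite{CMM20}. Independent noise is a special case of adversarial noise. For symmetric problems, both reductions can be reversed up to our additive term.

\begin{theorem}\label{thm:models}{\bf (Comparisons and Independent Noise)}
\begin{enumerate}
\item For every symmetric order-invariant problem, the error and query bounds of Theorem~\ref{thm:main} are achieved in the noisy comparison model, with $\OPT_\delta$ still defined in the value model. If the inputs are promised to have $O(1)$ values, so is the round bound.
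\item For $\Sigma=\{0,1\}$, Theorem~\ref{thm:main} remains true if $\OPT_\delta$ is defined for the oracle that flips each answer independently with probability exactly $1/3$. Our algorithm is still correct against every adversary.
\end{enumerate}
\end{theorem}

\subsection{Upper Bound (comparison model) - Proof of Theorem~\ref{thm:models}, Part 1}

We use the noisy binary search of~\cite{FRPU94}. It locates an element in a sorted list of length $m$ with $O(k+\log(m+2))$ comparisons and error at most $2^{-k}$. Its random-walk analysis needs only that each comparison is correct with conditional probability at least $2/3$. With $O(k)$ further comparisons it also detects equality with a list element.

During each attempt, and during the last step of doubling, we keep a sorted list of representatives of distinct values. The list starts empty, and representatives serve as names for their values. To implement $\Read(i,d)$, search with $k=k_0,2k_0,4k_0,\dots$, where $k_0=200d+1$. If a search reports equality with a representative, return it. If a search with $k\ge200\Lambda$ reports a gap, insert $i$ there and return $i$.

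A read errs with probability at most $2^{-200d}$. It corrupts the list with probability at most $n^{-200}$, which we neglect as we did for reads of depth $\Lambda$.

If $x_i$ is represented, the read costs $O(d+\log(\ell+1))$ in expectation. Otherwise it costs $O(d+\Lambda^2)$ and extends the list with probability at least $1/2$. Our bounds on the expected cost inside an attempt were only used when $\ell\le2^t$. In that case a read still costs $O(d)$ in expectation, apart from a total of $O(\ell\Lambda^2)=O(n)$. The last step of doubling costs $O(n(t+\Lambda))$ as before.

The attempt uses labels only through equality tests, except when it chooses and simulates $A$. The values in the support of $z$ are represented, so their order is known. We rename them $1,2,\dots$ in increasing order, and choose $A$ for the renamed histogram. The renaming extends to an increasing bijection of $\mathbb Q$, which preserves correctness and cost. So the proof of Theorem~\ref{thm:main} applies.

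Now suppose there are $O(1)$ values. Compare $i$ in both directions with every representative, $O(d)$ times each. This is a one-round read of the input in which all unrepresented values are replaced by a symbol $*$. We complete the list before each attempt, as follows.

Read a sample as in $\Count$. If it contains no $*$, run $\Lab$ with $D_i(*)=\Lambda$, and $D_i=t$ elsewhere. An element that is read or labelled as $*$ has a new value. Insert one such element, using $O(\Lambda)$ comparisons in one round, and repeat until none is found.

There are $O(1)$ repetitions, each of $O(\log^*n)$ rounds. With $k$ unrepresented elements, a repetition costs $O(nt+k\Lambda e^{-kn^{-0.1}})=O(nt)$ in expectation. By Lemma~\ref{lem:label}(a), the final list is incomplete with probability $O(2^{-t})$. Once it is complete, each read takes one round.\qed

\subsection{Independent Noise - Proof of Theorem~\ref{thm:models}, Part 2}

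The competitor's oracle entered the proof in two ways: $A$ is correct and fast against it, and its transcripts satisfy \eqref{eq:factor}. So it suffices to obtain \eqref{eq:factor} for independent noise.

Simulate $A$ with independent flips, stop it after $nt$ queries, and define the levels as before. Consider an element of level $L$ with answer sequence $o$. Let $P(o\mid a)$ be the probability of these answers for value $a$, and let $\bar P(o)=\sum_a\pi_aP(o\mid a)$. There are at most $L$ answers, so $P(o\mid b)\ge2^{-L}\bar P(o)$ for both $b$. Hence
\[
J(b,o):=\frac{P(o\mid b)-4^{-L}\bar P(o)}{1-4^{-L}}\ge0,\qquad\sum_bK_L(a,b)J(b,o)=P(o\mid a).
\]
In place of the free queries, append to the transcript a value $y_i$, equal to $b$ with probability $K_L(x_i,b)J(b,o)/P(o\mid x_i)$. Here $x$ is the simulated input. The element then contributes the factor $K_L(x_i,y_i)J(y_i,o)$ to the probability of the transcript, which is \eqref{eq:factor}.\qed

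\appendix
\section{Basic Probability Estimates}

\begin{lemma}\label{lem:bernstein}
If $X$ is binomial with mean at most $\mu$, and $\lambda\ge1$, then
\[
\PP\bigl(|X-\E X|>\lambda\max\{1,\sqrt\mu\}\bigr)\le2e^{-\lambda/3}.
\]
\end{lemma}
\begin{proof}
Bernstein's inequality gives the bound $2\exp(-\lambda^2/(2+2\lambda/3))$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $u$ be a histogram of $n$ elements with $\ell$ values, and let $\pi=u/n$. Write $p_m(k)$ for the probability that $m$ independent samples from $\pi$ have histogram $k$. For $1\le m\le n$ and every $k$,
\[
p_n(u)\ge(e\sqrt n)^{-\ell},\qquad p_m(k)\le2\bigl(e\sqrt{n/m}\bigr)^{\ell}\,p_n(u).
\]
\end{lemma}
\begin{proof}
Let $\psi(\lambda,j)=e^{-\lambda}\lambda^j/j!$. Then $p_m(k)=\prod_a\psi(m\pi_a,k_a)/\psi(m,m)$. Stirling's formula gives $1/(e\sqrt j)\le\psi(j,j)\le1/\sqrt{6j}$ for $j\ge1$. Also $\psi(\lambda,j)\le\lambda^{-1/2}$. This is trivial for $\lambda<1$; otherwise the maximum is at $j=\lfloor\lambda\rfloor\ge\lambda/2$, and $\psi(\lambda,j)\le\psi(j,j)$. Hence
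\[
p_m(k)\le e\sqrt m\prod_a(m\pi_a)^{-1/2},\qquad p_n(u)\ge\sqrt{6n}\prod_a\bigl(e\sqrt{n\pi_a}\bigr)^{-1},
\]
and both claims follow.
\end{proof}

\end{document}
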